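# Decoding by deletion: a short proof of the Rao–Sprumont criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao and Sprumont bounded the decoding error of a linear code on the binary symmetric channel by second moments of Krawtchouk polynomials over the dual code. We prove their criterion, with better constants, by one deletion step: from each pair of confusable error patterns, discard the less likely one. We also give short proofs of their three theorems on transitive and doubly transitive codes. These proofs use no Krawtchouk estimates and none of Samorodnitsky's inequalities, and for transitive codes they give a smaller list.

## 1. The theorem, previous work, and what is new

### Notation

Let $C\subseteq\mathbb F_2^N$ be a linear code and let $0<\epsilon<1/2$. Write $|x|$ for Hamming weight and $h$ for binary entropy. Logarithms are to base 2. The noise $\rho$ has law
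$$P(x)=\epsilon^{|x|}(1-\epsilon)^{N-|x|}.$$
Write $x\sim y$ if $x+y\in C$. A *confusable pair* is an unordered pair of distinct vectors with $x\sim y$.

Suppose $T\subseteq\mathbb F_2^N$ has at most $k$ elements in each coset of $C$. On receiving $y$, output the codewords $y+x$ with $x\in T$ and $x\sim y$, or any codeword if there is no such $x$. Whichever codeword was sent, this list contains it when $\rho\in T$.

Let $\mathrm{err}_k$ be the minimum of $1-P(T)$ over all such $T$. This is the failure probability of maximum-likelihood syndrome decoding with list size $k$. In particular, some decoder $\mathbb F_2^N\to C$ errs with probability at most $\mathrm{err}_1$ on every codeword.

For nonempty $S\subseteq\{0,\dots,N\}$, put
$$V_S=\{x:|x|\in S\},\qquad K_S(t)=\sum_{s\in S}\sum_{j=0}^s(-1)^j\binom tj\binom{N-t}{s-j},$$
$$\Delta_S=\frac{\mathbb E_{u\in C^\perp}\,K_S(|u|)^2}{|V_S|}-1 .$$
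The main theorem of [RS] is the following.

**The criterion** ([RS, Theorem 1.2]). *Let $N>\epsilon^{-4}(1/2-\epsilon)^{-4}$, and let $W$ be the set of integers within $N^{3/4}$ of $\epsilon N$. Then*
$$\mathrm{err}_1\le 2e^{-\sqrt N/(3\epsilon)}+N\max_{S\subseteq W,\ 1\le|S|\le2}\Delta_S. \tag{1}$$

Their Theorem 5.2 extends this to other window widths and to lists.

### Previous work

The only earlier proof of (1) that I know is in [RS, §§4–5]. It introduces a restricted minimum-weight decoder, conditions on the worst noise weight, and takes a union bound over competing weights. It then changes measure to the uniform distribution on two levels, comparing binomial coefficients to control the loss. Markov's inequality and a Parseval computation on the syndrome space finish the proof. That computation also appears in Barg [Ba].

Poltyrev [Po] bounds the error in terms of the weight distribution of $C$. Pathegama and Barg [PB] give a related second-moment bound using Hamming balls; see also [KH].

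Rao and Sprumont prove three further theorems.

* **Theorem 1.1** bounds the weight distribution of transitive codes.
* **Theorem 1.5** says that transitive codes of rate $\eta$ can be list-decoded with lists of size $2^{\epsilon N\log(2/(1-\eta))+o(N)}+2^{4\epsilon N+o(N)}$.
* **Theorem 1.4** says that doubly transitive codes of rate $1-\gamma$ can be list-decoded with lists of size $2^{(h(\epsilon)-\gamma)N+o(N)}$, provided $\gamma\le1-\log(1+2^{-4\epsilon})$.

The proofs of the last two use the list version of the criterion, pointwise Krawtchouk estimates, and separate optimizations over central and extreme weights. Theorem 1.4 also uses Samorodnitsky's weight bound [S2]. Hązła [H] extended Theorem 1.4 to $\gamma<4\epsilon(1-\epsilon)$ using Samorodnitsky's entropy inequality [S1]. Both of these proofs also rely on the erasure-channel theorem of Kudekar et al. [KKM], which rests on a sharp-threshold theorem.

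### What is new

**Section 2 is the complete proof of the criterion**, including [RS, Theorem 5.2]. The conditioning, change of measure, binomial comparison and Markov step are replaced by one fact: a minimum is at most an average. The only result quoted is Chernoff's bound.

The later sections are not needed for that proof.

* Section 3 shows that the factor $N$ in (1) can be replaced by $2/(1-2\epsilon)$, and the maximum by a single term.
* Section 4 proves Theorems 1.1 and 1.5 of [RS] from scratch. It improves the list size to $\big(\frac{1+\eta}{1-\eta}\big)^{\epsilon N}2^{o(N)}$.
* Section 5 proves Theorem 1.4 of [RS] for all $\gamma\le2\epsilon$. Of the earlier machinery it keeps only the sharp-threshold theorem. This range contains that of [RS] but is smaller than Hązła's.

## 2. Proof of the criterion

For $f:\mathbb F_2^N\to\mathbb R$, let $\hat f(u)=\sum_xf(x)(-1)^{u\cdot x}$. The average of $(-1)^{u\cdot z}$ over $u\in C^\perp$ is $1$ if $z\in C$ and $0$ otherwise. Expanding the square therefore gives the standard identity
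$$\mathbb E_{u\in C^\perp}\hat f(u)^2=\sum_{x\sim y}f(x)f(y), \tag{2}$$
where the sum is over ordered pairs, including $x=y$.

If $f$ is the indicator of $V_S$, then $\hat f(u)=K_S(|u|)$: sort the vectors $x$ by the number $j$ of ones they share with $u$. Removing the diagonal from (2), we find that
$$V_S\text{ contains exactly }\tfrac12|V_S|\,\Delta_S\text{ confusable pairs.} \tag{3}$$
In particular $\Delta_S\ge0$.

**Theorem 1.** *For every $N$ and every nonempty $W\subseteq\{0,\dots,N\}$,*
$$\mathrm{err}_1\le\Pr[|\rho|\notin W]+\frac{|W|}2\max_{S\subseteq W,\ 1\le|S|\le2}\Delta_S .$$

*Proof.* From every confusable pair in $V_W$, delete the less likely member, breaking ties arbitrarily. The surviving set $T$ meets each coset at most once. It remains to bound the deleted probability mass.

Consider a pair $\{x,y\}$ with $\{|x|,|y|\}=S$. Since $P$ depends only on weight, the deleted vector has the minimum probability in $V_S$. This is at most the average, $P(V_S)/|V_S|$. By (3), the total deleted mass is therefore at most
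$$\sum_{S\subseteq W,\ 1\le|S|\le2}\frac{|V_S|\Delta_S}{2}\cdot\frac{P(V_S)}{|V_S|}
\ \le\ \frac12\Big(\max_S\Delta_S\Big)\sum_SP(V_S).$$
Each weight in $W$ belongs to exactly $|W|$ of the sets $S$, so $\sum_SP(V_S)\le|W|$. ∎

**Deduction of (1).** Chernoff's bound states that
$$\Pr\big[\,\big||\rho|-\epsilon N\big|>l\,\big]\le2e^{-l^2/(3\epsilon N)}\qquad(0<l\le\epsilon N). \tag{4}$$
The hypothesis on $N$ gives $N^{3/4}<\epsilon(1/2-\epsilon)N$, so we may take $l=N^{3/4}$. Since $|W|/2\le N$, Theorem 1 gives (1). ∎

The list version follows by deletion as well.

**Theorem 2.** *For every nonempty $W\subseteq\{0,\dots,N\}$ and every integer $m\ge1$,*
$$\mathrm{err}_{m|W|}\le\Pr[|\rho|\notin W]+\frac1{2m}\max_{w\in W}\Delta_{\{w\}}.$$

*Proof.* In each coset, keep $m$ vectors of each weight $w\in W$, or all of them if there are fewer. Each deleted vector of weight $w$ forms confusable pairs with $m$ kept vectors of that weight, and all these pairs are distinct. By (3), at most a fraction $\Delta_{\{w\}}/(2m)$ of level $w$ is deleted. Average over the weight of $\rho$. ∎

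Let $W$ be the set of integers within $l$ of $\epsilon N$, where $1\le l\le\epsilon N$. Then $|W|\le2l+1$, and (4) bounds the first term in both theorems. The coefficient of the maximum is at most $l+\frac12$ in Theorem 1. In Theorem 2 it is $(l+\frac12)/k$, for lists of size $k=m(2l+1)$. This proves both parts of [RS, Theorem 5.2], where the coefficients are $4(l+1)$ and $4(l+1)/k$.

## 3. A sharpening: one set suffices

Define
$$L(x)=\#\{y\sim x:\ |y|\le|x|\}.$$
The set $\{x:L(x)\le k\}$ has at most $k$ elements in each coset, as one sees by considering its heaviest element there. Hence
$$\mathrm{err}_k\le\Pr[L(\rho)>k]. \tag{5}$$

The next proof starts from a truncated union bound, as in [Po]. We identify vectors with their supports.

**Theorem 3.** *For every integer $1\le w\le N/2$,*
$$\mathrm{err}_1\le\Pr[|\rho|>w]+\frac{N+1}{N+1-2w}\,\Delta_{\{w-1,w\}}.$$

*Proof.* We have $L(x)>1$ exactly when $|x\cap c|\ge|c|/2$ for some nonzero $c\in C$. Adding ones to $x$ preserves this property. Given $|\rho|\le w$, adding random ones until the weight is $w$ produces a uniform vector of weight $w$. So
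$$\mathrm{err}_1\le\Pr[|\rho|>w]+\binom Nw^{-1}\sum_{0\ne c\in C}\ \sum_{i\ge|c|/2}n_i(c),$$
where $n_i(c)=\binom{|c|}i\binom{N-|c|}{w-i}$ counts the vectors $x$ of weight $w$ with $|x\cap c|=i$.

Put $j=|c|$ and $\theta=w/(N+1-w)<1$. For $j/2\le i<\min(j,w)$,
$$\frac{n_{i+1}(c)}{n_i(c)}=\frac{j-i}{i+1}\cdot\frac{w-i}{N+1-w-(j-i)}\le\frac{w-i}{N+1-w-i}\le\theta .$$
The inner sum is thus at most $n_{\lceil j/2\rceil}(c)/(1-\theta)$.

If $|x|=w$ and $|x\cap c|=\lceil j/2\rceil$, then $|x+c|$ lies in $S=\{w-1,w\}$. By (3), counting ordered pairs,
$$\sum_{0\ne c\in C}n_{\lceil|c|/2\rceil}(c)\le|V_S|\Delta_S=(1+\theta)\binom Nw\Delta_S .$$
Finally, $(1+\theta)/(1-\theta)=(N+1)/(N+1-2w)$. ∎

Under the hypothesis of (1), take $w=\lfloor\epsilon N+N^{3/4}\rfloor$. Then $\{w-1,w\}\subseteq W$ and $N-2w\ge(1-\epsilon)(1-2\epsilon)N$. So (1) holds with this single set $S$, and with $2/(1-2\epsilon)$ in place of the factor $N$.

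## 4. Transitive codes

A code is *transitive* (or *doubly transitive*) if the group of coordinate permutations preserving it is. A linear code and its dual have the same group.

The following lemma is a multiplicative form of the information-set argument in [RS, §6]. The averaging device is familiar from work on sums of dependent variables [J].

**Lemma 4.** *Let $D\subseteq\mathbb F_q^N$ be a transitive linear code of dimension $d\ge1$. For every $g:\mathbb F_q\to(0,\infty)$,*
$$\mathbb E_{u\in D}\prod_{i=1}^Ng(u_i)\le\Big(\mathbb E_{s\in\mathbb F_q}\,g(s)^{N/d}\Big)^d .$$

*Proof.* Choose a set of $d$ coordinates onto which $D$ projects bijectively. Let $I$ be its image under a uniformly random automorphism of $D$. Each coordinate lies in $I$ with probability $d/N$, so the AM–GM inequality gives
$$\prod_{i=1}^N g(u_i)\le\mathbb E_I\prod_{i\in I}g(u_i)^{N/d}.$$
Now average over $u$. For each fixed $I$, the entries $(u_i)_{i\in I}$ are independent and uniform. ∎

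**Corollary 5** ([RS, Theorem 1.1]). *Let $D\subseteq\mathbb F_q^N$ be a transitive linear code of dimension $d$, and let $0<\alpha<1$. Then*
$$\Pr_{u\in D}[|u|=\alpha N]\le q^{-(1-h_q(\alpha))d},$$
*where $h_q(\alpha)=(1-\alpha)\log_q\frac1{1-\alpha}+\alpha\log_q\frac{q-1}\alpha$.*

*Proof.* The case $d=0$ is trivial. Otherwise take $g(0)^{N/d}=1-\alpha$ and $g(s)^{N/d}=\alpha/(q-1)$ for $s\ne0$. The right side of Lemma 4 is $q^{-d}$. The product on the left is $q^{-h_q(\alpha)d}$ whenever $|u|=\alpha N$. ∎

We also use Bonami's two-point inequality [Bo]. For $p\ge2$, $0\le a<1$ and a uniform sign $\sigma$, put $M(a)=\mathbb E(1+a\sigma)^p$. Then
$$M(a)^{2/p}\le1+(p-1)a^2. \tag{6}$$
For completeness, here is the usual proof. The function $F=M^{2/p}$ has $F(0)=1$ and $F'(0)=0$. Using $2/p\le1$ and then Jensen's inequality,
$$F''\le\tfrac2pM^{2/p-1}M''=2(p-1)M^{2/p-1}\,\mathbb E(1+a\sigma)^{p-2}\le2(p-1).$$
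Integrating twice gives (6).

**Theorem 6.** *Let $C\subseteq\mathbb F_2^N$ be a transitive linear code of rate $\eta<1$, and put $b=\frac{1+\eta}{1-\eta}$. Then*
$$\mathbb E\big[b^{-|\rho|}L(\rho)\big]\le1 .$$
*Consequently, for fixed $\epsilon$ and $\eta$, lists of size $b^{\epsilon N}2^{o(N)}$ suffice with probability $1-o(1)$.*

*Proof.* Define $a\in(0,1)$ by $ba^2=\epsilon/(1-\epsilon)$, so that $P(x)b^{-|x|}=(1-\epsilon)^Na^{2|x|}$. If $|y|\le|x|$, then $a^{2|x|}\le a^{|x|}a^{|y|}$. Applying (2) to $f(x)=a^{|x|}$ gives
$$\mathbb E\big[b^{-|\rho|}L(\rho)\big]\le(1-\epsilon)^N\sum_{x\sim y}a^{|x|}a^{|y|}
=(1-\epsilon)^N\,\mathbb E_{u\in C^\perp}\prod_{i=1}^N\big(1+(-1)^{u_i}a\big)^2 .$$

The dual code is transitive and has dimension $d=(1-\eta)N$. Put $p=2N/d=b+1$. By Lemma 4 and (6), the last expectation is at most
$$M(a)^{d}=\big(M(a)^{2/p}\big)^N\le(1+ba^2)^N=(1-\epsilon)^{-N}.$$
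This proves the first claim.

By Markov's inequality and (4), with probability $1-o(1)$ we have
$$L(\rho)\le Nb^{|\rho|}\le Nb^{\epsilon N+N^{3/4}}.$$
Now apply (5). ∎

Since $b<2/(1-\eta)$, this implies [RS, Theorem 1.5]. It lowers the first term of their list size and removes the second.

## 5. Doubly transitive codes

We quote one general theorem about monotone events.

**Sharp thresholds** (Friedgut–Kalai [FK]). *For every $\delta\in(0,1/2)$ and all sufficiently large $n$, the following holds. Let $A\subseteq\{0,1\}^n$ be increasing and invariant under a transitive permutation group. Let $\mu_t$ be the product measure of density $t$. If $\mu_t(A)>\delta$ and $t+\delta\le1$, then $\mu_{t+\delta}(A)>1-\delta$.*

**Theorem 7.** *Fix $\epsilon$. Let $C\subseteq\mathbb F_2^N$ be a doubly transitive linear code of rate $1-\gamma$, where $\gamma\le2\epsilon$. Then lists of size $2^{(h(\epsilon)-\gamma)N+o(N)}$ suffice with probability $1-o(1)$.*

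This implies [RS, Theorem 1.4], because $1+2^{-4\epsilon}\ge2\cdot2^{-2\epsilon}$ gives $1-\log(1+2^{-4\epsilon})\le2\epsilon$.

*Proof.* Let $H$ be a parity-check matrix with $\gamma N$ rows. Let $J$ contain each coordinate independently with probability $t$. Let $R(t)$ be the expected rank of the columns of $H$ indexed by $J$.

*Step 1: $R(\gamma)\ge\gamma N-o(N)$.* This is the argument of [KKM]. Let $A_i$ be the event that column $i$ is spanned by the columns in $J\setminus\{i\}$. Equivalently, some codeword with $c_i=1$ is supported in $J\cup\{i\}$. This event is increasing. It is invariant under the stabilizer of $i$, which is transitive on the other coordinates.

By transitivity, $\phi(t)=1-\Pr[A_i]$ does not depend on $i$. Differentiating one coordinate at a time gives $R'=N\phi$. So $\phi$ is nonincreasing and $\int_0^1\phi=\gamma$.

Fix $\delta>0$ with $2\epsilon+2\delta<1$. Then $\phi(\gamma+\delta)\le\gamma/(\gamma+\delta)<1-\delta$. For large $N$, the sharp-threshold theorem gives $\phi(\gamma+2\delta)<\delta$. Hence
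$$\gamma N-R(\gamma)=N\int_\gamma^1\phi\le3\delta N .$$
Since $\delta$ can be arbitrarily small, Step 1 follows.

*Step 2: the syndrome has almost full entropy.* Generate $\rho$ by choosing $J$ with $t=2\epsilon$, then placing uniform bits on $J$ and zeros elsewhere. Given $J$, the syndrome $H\rho$ is uniform on the span of the chosen columns. Conditioning cannot increase Shannon entropy, so
$$\mathrm{Ent}(H\rho)\ge R(2\epsilon)\ge R(\gamma)\ge\gamma N-o(N).$$

*Step 3: from entropy to lists.* This is a shortened form of a step in [H]. Put $Z=2^{\gamma N}P(\rho+C)$. Step 2 gives $\mathbb E\log Z\le o(N)$. Also $\mathbb E Z^{-1}=1$, since there are $2^{\gamma N}$ cosets. By Jensen's inequality,
$$\mathbb E\log(1+Z)=\mathbb E\log Z+\mathbb E\log(1+Z^{-1})\le o(N)+1 .$$

Markov's inequality now gives $Z\le2^{o(N)}$ with probability $1-o(1)$. By (4), we also have $P(\rho)\ge2^{-h(\epsilon)N-o(N)}$ with probability $1-o(1)$. Every vector counted by $L(\rho)$ lies in $\rho+C$ and is at least as likely as $\rho$. Therefore, with probability $1-o(1)$,
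$$L(\rho)\le\frac{P(\rho+C)}{P(\rho)}\le2^{(h(\epsilon)-\gamma)N+o(N)}.$$
Now apply (5). ∎

The deletion step in Section 2 is in the spirit of the classical alteration method [AS, Chapter 3], applied here to error patterns.
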